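\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Local limit theorems for arithmetic progressions]{Sharp local limit theorems for arithmetic progressions in random subsets of $\ZZ/n\ZZ$}
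\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of $k$-term arithmetic progressions in a $p$-random subset of $\ZZ/n\ZZ$ obeys a local central limit theorem if and only if $p\to0$ and $n^2p^k\to\infty$. No arithmetic condition on $n$ is needed. For $p$ bounded away from $1$ we determine the order of the error and the shape of the local oscillations. The main step is a joint local limit theorem for the progression count and the numbers of elements in residue classes. The method also shows that in $\{1,\ldots,n\}$ the local central limit theorem does hold for constant $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge3$. Let $S$ contain each element of $\ZZ/n\ZZ$ independently with probability $p=p(n)\in(0,1)$, and let $X=\mathbf{kAP}(S)$ be the number of $k$-term arithmetic progressions in $S$. Here a progression is a sequence $(a,a+d,\ldots,a+(k-1)d)$ of distinct elements, identified with its reversal. Let $\mu$ and $\sigma^2$ be the mean and variance of $X$. Write $\phi_s$ for the centered normal density of variance $s^2$, and $\phi=\phi_1$. A local central limit theorem asserts that
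\[
\Delta(n,p)=\sup_{x\in\ZZ}\Big|\sigma\,\PP[X=x]-\phi\Big(\frac{x-\mu}{\sigma}\Big)\Big|
\]
tends to zero.

Berkowitz, Sah, and Sawhney \cite{BSS} proved that this fails when $p$ is constant and $\gcd(n,(k-1)!)=1$, and suggested that the condition on $n$ is unnecessary. Under the same two hypotheses, Sah and Sawhney \cite{SS} then found the true local law. We remove both hypotheses and determine how large $\Delta$ is.

The statements need some notation. Put
\[
q=1-p,\qquad \nu=npq,\qquad G=\frac{k\mu}{np},\qquad L=\gcd(n,(k-1)!),\qquad \br{z}=1+|z|.
\]
For $0\le j<L$, let $N_j$ be the number of elements of $S$ congruent to $j$ modulo $L$, minus its mean $np/L$. For $y\in\RR^L$ and $0\le l<L$ define
\[
\hat y_l=\sum_{j=0}^{L-1}y_je^{2\pi ijl/L},\qquad \kappa_l=\sum_{\substack{1\le r<k\\ L\mid lr}}(k-r),\qquad
Q(y)=\mu+G\hat y_0+\frac{p^{k-2}}2\sum_{l=0}^{L-1}\kappa_l\big(|\hat y_l|^2-\nu-(q-p)\hat y_0\big).
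\]
We will see that $Q(N)$ is essentially the part of $X$ of degree at most two. Finally, set
\[
Y=X-Q(N),\qquad \tau^2=\Var Y,\qquad b=\tau/G,\qquad \epsilon=\nu^{-1/2}+\tau^{-1}.
\]
If $nq\ge1$ then $\tau^2\asymp n^2p^kq^3$ and $b^2\asymp p^{2-k}q^3$. Throughout, implied constants may depend on $k$, on $\eta$, and on fixed exponents such as $K$, and $n$ is sufficiently large.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $\eta>0$. For all sufficiently large $n$ and all $0<p\le1-\eta$,
\[
\Delta(n,p)\asymp\min\bigg\{1,\ \frac1{\sqrt{np}}+\frac1{\sqrt{n^2p^k}}+e^{-2\pi^2b^2}\bigg\}.
\]
Moreover $\Delta(n,p)\gtrsim1$ for all $1/2\le p<1$. In particular, $\Delta(n,p)\to0$ if and only if $p\to0$ and $n^2p^k\to\infty$.
\end{theorem}

The exponential term takes over when $p$ is of order $(\log n)^{-1/(k-2)}$. It is the amplitude of the following oscillation. Let $\beta_l=q\kappa_l/k$, let $g_0,\ldots,g_{L-1}$ be independent standard normals, and let $\Theta$ be the density on $\RR/\ZZ$ of
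\[
b\,g_0+\sum_{l=1}^{L-1}\beta_l(g_l^2-1)\pmod 1.
\]

\begin{theorem}\label{thm:theta}
Suppose that $p\le1-\eta$ and $n^2p^kq^3\ge1$. For every $K>0$ and $x\in\ZZ$, with $z=(x-\mu)/\sigma$,
\[
\sigma\,\PP[X=x]=\phi(z)\,\Theta\Big(np+\frac{x-\mu}{G}-\beta_0(z^2-1)\Big)+O\big(\epsilon\br z^{-K}\big).
\]
\end{theorem}

\begin{remark}
For $L=1$, $\Theta$ is a theta function, as in \cite{SS}. For $k=3$, $p=1/2$, and odd $n$ we have $b^2\to1/18$, which gives the profile $\sum_{m\in\ZZ}e^{-9(u-m)^2}$ of \cite{BSS}. For even $n$ this profile is convolved with the law of $(g_1^2-1)/6$.
\end{remark}

Both results come from a joint local limit theorem, in which $p$ may also tend to $1$.

\begin{theorem}\label{thm:joint}
Suppose that $n^2p^kq^3\ge1$. For every $K>0$, $x\in\ZZ$, and $y\in(\ZZ-np/L)^L$,
\[
\bigg|\PP[N=y,\,X=x]-\phi_\tau(x-Q(y))\prod_{j=0}^{L-1}\phi_{\sqrt{\nu/L}}(y_j)\bigg|
\lesssim\frac{\epsilon}{\tau\nu^{L/2}}\Big(1+\frac{|y|}{\sqrt\nu}+\frac{|x-Q(y)|}{\tau}\Big)^{-K}.
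\]
\end{theorem}

The errors sum to $O(\epsilon)$, so this determines the law of $X$ in total variation whenever $\tau\to\infty$. Taking $L=1$, $p=m/n$, and $y=0$ gives a local central limit theorem with error $O(\epsilon)$ for a uniformly random $m$-element set. For $m/n$ bounded away from $0$ and $1$ this error is $O(n^{-1/2})$, where \cite{SS} obtained $n^{-1/4+o(1)}$.

The oscillation arises because all points of $\ZZ/n\ZZ$ lie in equally many progressions. In an interval it disappears.

\begin{theorem}\label{thm:interval}
Let $X$ instead count the $k$-term progressions of integers in a $p$-random subset of $\{1,\ldots,n\}$, and let $\mu,\sigma^2$ be its mean and variance. If $p\le1-\eta$ and $n^2p^kq^3\ge1$, then for every $K>0$ and $x\in\ZZ$, with $z=(x-\mu)/\sigma$,
\[
|\sigma\,\PP[X=x]-\phi(z)|\lesssim\Big(\frac1{\sqrt{np}}+\frac1{\sqrt{n^2p^k}}\Big)\br z^{-K}.
\]
\end{theorem}

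\subsection*{Related Work}
The closest results are those of \cite{BSS,SS} described above. The failure at constant $p$ was also conjectured by Cai, Chen, Heller, and Tsegaye \cite{CCHT}. For sparse subsets of an interval, Barhoumi-Andr\'eani, Koch, and Liu \cite{BKL} proved a Poisson limit when $n^2p^k$ converges and a central limit theorem when it tends to infinity.

For subgraph counts in $G(n,p)$ with constant $p$, local central limit theorems are due to Gilmer and Kopparty \cite{GK} for triangles, Berkowitz \cite{B} for cliques, and Sah and Sawhney \cite{SS} for connected graphs. Sah, Sawhney, and Zhu \cite{SSZ} proved a joint version after a polynomial change of variables, and Theorem~\ref{thm:joint} has the same form. In the sparse range, triangles were treated by R\"ollin and Ross \cite{RR} and Ara\'ujo and Mattos \cite{AM}, and cliques by Cohen Antonir, Hoshen, and Zhukovskii \cite{CHZ}.

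Several of our tools come from this literature. Decoupling with parts whose size depends on the frequency, and Taylor expansion combined with hypercontractivity, appear in \cite{B,SS,CHZ}. The differential equation for the characteristic function goes back to Tikhomirov \cite{T}, and was applied to triangle counts by R\"ollin \cite{R}. We derive it from the integration by parts formula of the discrete Malliavin--Stein method; see \cite{KRT}.

\subsection*{Outline of Paper}
Section~\ref{sec:expansion} expands $X$ and sketches the argument. Sections~\ref{sec:moments} and~\ref{sec:decay} contain the estimates for moments and characteristic functions, and Section~\ref{sec:conversion} combines them to prove Theorem~\ref{thm:joint}. Theorem~\ref{thm:theta} follows by a summation, which is carried out in Appendix~\ref{app}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:interval} in Section~\ref{sec:interval}. Section~\ref{sec:conclusion} lists what remains open.

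\section{Expansion in the $p$-biased Basis and Plan of the Proof}\label{sec:expansion}

Let $x_v$ be the indicator of $v\in S$, and put $\xi_v=x_v-p$ and $\xi_A=\prod_{v\in A}\xi_v$. The $\xi_A$ are orthogonal, with $\EE\xi_A^2=(pq)^{|A|}$. If $\deg(A)$ is the number of progressions containing $A$, then
\[
X=\sum_Ap^{k-|A|}\deg(A)\,\xi_A=\mu+X_1+\cdots+X_k,
\]
where $X_\ell$ collects the terms with $|A|=\ell$. The only forbidden common differences are the $O(1)$ elements of order less than $k$. So there are $n^2/2+O(n)$ progressions, and
\[
X_1=G(|S|-np),\qquad G=(1+O(1/n))\,knp^{k-1}/2.
\]

For $u\ne v$, orient each progression through $u$ and $v$ so that $u$ comes first. This gives $\deg(\{u,v\})\le\kappa(v-u)$, with equality unless $v-u$ has order less than $k$, where
\[
\kappa(h)=\sum_{r=1}^{k-1}(k-r)\,\#\{d:rd=h\}=\sum_{l=0}^{L-1}\kappa_le^{2\pi ilh/L}.
\]
The second equality holds because $\gcd(r,n)=\gcd(r,L)$. In particular, two points lie in $O(1)$ progressions. Since $\xi_v^2=pq+(q-p)\xi_v$, we obtain
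\[
Q(N)=\mu+X_1+p^{k-2}\sum_{\{u,v\}}\kappa(v-u)\,\xi_u\xi_v.
\]
Hence $Y$ is $X_3+\cdots+X_k$ plus quadratic terms with coefficients $O(p^{k-2})$, supported on a graph of bounded degree.

\subsection*{Sizes of the components}
For $2\le\ell\le k$ we have $\Var X_\ell\asymp n^2p^{2k-\ell}q^\ell$. The quadratic part of $Y$ has variance $O(np^{2k-2}q^2)$. Thus, when $nq\ge1$,
\begin{equation}\label{eq:sizes}
\tau^2\asymp n^2p^kq^3,\qquad \sigma^2=G^2\nu+\tau^2+O(G^2).
\end{equation}
Through Section~\ref{sec:conversion} we assume $n^2p^kq^3\ge1$. Then $1\lesssim\tau\lesssim\nu$ and $\nu\gtrsim n^{1/3}$. Put $D=\tau^2/\nu\asymp np^{k-1}q^2$, and write $Y=\sum_{A\in\cF}c_A\xi_A$ with $c_A\neq0$. The description of $Y$ above gives the following properties.
\begin{enumerate}
\item[(F1)] Each $A\in\cF$ has $2\le|A|\le k$ and $|c_A|\lesssim1$.
\item[(F2)] Two distinct points lie in $O(1)$ members of $\cF$. For each nonempty set $B$ there are $O(1)$ points $v\notin B$ with $B\cup\{v\}\in\cF$.
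\item[(F3)] For each $v$ we have $\sum_{A\ni v}|c_A|(pq)^{|A|-1}\lesssim D$.
\end{enumerate}

\subsection*{Overview of the Main Arguments}
We study the characteristic function of $(N,Y)$. The main estimate is that it decays faster than any power of the normalized frequency, even after most coordinates have been fixed at random. For $N$ this comes from linearity. For $Y$ we decouple twice, using intervals placed so that the result is exactly linear. Two decouplings suffice for every $k$, and this is why the estimate survives as $p\to0$ or $p\to1$.

Decay after a random restriction implies that the exponential is almost orthogonal to every polynomial of bounded degree. The leading errors in the differential equation for the characteristic function are correlations with such polynomials. They therefore inherit the decay, and Fourier inversion loses no logarithms.

\section{Moment Estimates}\label{sec:moments}

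We use three standard inequalities.
\begin{itemize}
\item \emph{Burkholder--Rosenthal} \cite{Bu}: martingale differences $d_j$ satisfy, for $r\ge2$,
\[
\EE\Big|\sum_j d_j\Big|^r\lesssim_r\EE\Big(\sum_j\EE[d_j^2\mid d_1,\ldots,d_{j-1}]\Big)^{r/2}+\sum_j\EE|d_j|^r,
\]
and the same holds with conditioning on any filtration for which they are martingale differences.
\item \emph{Bonami} \cite[Theorem 9.21]{O}: a polynomial $F$ of degree at most $d$ in independent uniform signs satisfies $\|F\|_r\le(r-1)^{d/2}\|F\|_2$ for $r\ge2$.
\item \emph{Janson} \cite[Theorem 2.14]{JLR}: if $T=\sum_e y_e$, where $y_e=\prod_{v\in e}y_v$ and the $y_v$ are independent indicators, then
\[
\PP[T\le\EE T/2]\le\exp\Big(-(\EE T)^2\Big/\,8\sum_{e\cap e'\ne\emptyset}\EE y_ey_{e'}\Big),
\]
where the sum is over ordered pairs and includes $e=e'$.
\end{itemize}
The next bound is an elementary form of an idea of Kim and Vu \cite{KV}.

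\begin{lemma}\label{lem:positive}
Let $y_v\in[0,1]$ be independent, and let $F=\sum_Aa_Ay_A$ be multilinear of bounded degree with $a_A\ge0$. Put $\cE(F)=\max_B\sum_{A\supseteq B}a_A\EE y_{A\setminus B}$. Then $\EE[FH]\lesssim\cE(F)\,\EE H$ for every polynomial $H$ in the $y_v$ with bounded degree and nonnegative coefficients. In particular, $\|F\|_r\lesssim\cE(F)$ for each fixed $r$.
\end{lemma}

\begin{proof}
We may take $H$ to be a monomial, with variable set $U$. Then $\EE[FH]\le\EE H\sum_Aa_A\EE y_{A\setminus U}$. Grouping by $B=A\cap U$ bounds the sum by $2^{|U|}\cE(F)$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $Z_v=\sum_{A\ni v}c_{A,v}\xi_{A\setminus v}$, where $|c_{A,v}|\le|c_A|$. For fixed integers $l\ge2$ and $r\ge1$,
\[
\Big\|\sum_vpq|Z_v|^l\Big\|_r\lesssim\epsilon^{l-2}\tau^l,\qquad \|Y\|_r\lesssim\tau.
\]
\end{lemma}

\begin{proof}
Suppose that $D\ge1$. By (F2), the sets $A\setminus v$ split into $O(1)$ families of disjoint sets. Each family contributes a sum of independent, centered, bounded variables, of total variance $O(D)$ by (F3). So $\|Z_v\|_{lr}\lesssim\sqrt D$, and the triangle inequality gives the bound $\nu D^{l/2}=\nu^{1-l/2}\tau^l$.

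Suppose that $D\le1$. Take $y_v=|\xi_v|$, which has mean $2pq$, and let $\bar Z_v=\sum_{A\ni v}|c_A|y_{A\setminus v}$. By (F2) and (F3), $\cE(\bar Z_v)\lesssim1$. Removing one factor at a time with Lemma~\ref{lem:positive} gives $\EE\prod_{j=1}^r\bar Z_{v_j}^l\lesssim\EE\prod_{j=1}^r\bar Z_{v_j}$. Therefore
\[
\Big\|\sum_vpq|Z_v|^l\Big\|_r\lesssim\Big\|\sum_vpq\bar Z_v\Big\|_r\lesssim\nu D+D+1\lesssim\tau^2\le\epsilon^{l-2}\tau^l.
\]
The three middle terms are the contributions to $\cE$ of $B=\emptyset$, $|B|=1$, and $|B|\ge2$.

Finally, order the points and write $Y=\sum_v\xi_vZ_v$, where $Z_v$ uses the sets with largest point $v$. These summands are martingale differences. The Burkholder--Rosenthal inequality and the first bound give $\|Y\|_r\lesssim\tau$.
\end{proof}

Write $\partial_vf=f|_{x_v=1}-f|_{x_v=0}$. For a centered polynomial $F$, let $\tilde F$ be obtained by dividing its degree-$\ell$ part by $\ell$, for each $\ell$, and set
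\[
\Gamma(F,f)=\sum_vpq\,\partial_v\tilde F\,\partial_vf.
\]
Expanding in the basis $\xi_A$ shows that
\begin{equation}\label{eq:ibp}
\EE[Ff]=\EE\,\Gamma(F,f),\qquad \Var f\le\sum_vpq\,\EE|\partial_vf|^2.
\end{equation}

\begin{lemma}\label{lem:gamma}
We have $\|\Gamma(Y,Y)-\tau^2\|_2\lesssim\epsilon\tau^2$. If $F=\sum_va_v\xi_v$ with $|a_v|\le1$, then $\|\Gamma(F,Y)\|_2+\|\Gamma(Y,F)\|_2\lesssim\sqrt{pq}\,\tau$.
\end{lemma}

\begin{proof}
We have $\Gamma(F,Y)=pq\sum_{B\neq\emptyset}\big(\sum_{v\notin B}a_vc_{B\cup v}\big)\xi_B$. By (F2) the inner sum has $O(1)$ terms, so the squared norm is $O(pq\sum_Ac_A^2(pq)^{|A|})=O(pq\tau^2)$. The same argument applies to $\Gamma(Y,F)$.

The mean of $\Gamma(Y,Y)$ is $\tau^2$ by \eqref{eq:ibp}. Write
\[
\Gamma(Y,Y)=pq\sum_v\sum_{A,A'\ni v}\frac{c_Ac_{A'}}{|A|}\,\xi_{A\setminus v}\,\xi_{A'\setminus v}=\Gamma'+\Gamma'',
\]
where $\Gamma'$ contains the terms with $A\cap A'=\{v\}$. Each term of $\Gamma'$ is a multiple of a basis monomial. Each monomial occurs $O(1)$ times, since its splitting into $A\setminus v$ and $A'\setminus v$ leaves $O(1)$ choices for $v$. Thus
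\[
\|\Gamma'\|_2^2\lesssim(pq)^2\sum_v\Big(\sum_{A\ni v}c_A^2(pq)^{|A|-1}\Big)^2\lesssim\nu D^2.
\]
In $\Gamma''$ each $A$ is paired with $O(1)$ sets $A'$, and conversely. Since $|\partial_w\xi_w|$ and $|\partial_w\xi_w^2|$ are at most $1$,
\[
|\partial_w\Gamma''|\lesssim F_w:=pq\sum_{A\ni w}\ \sum_{v\in A\setminus w}|c_A|\,|\xi_{A\setminus\{v,w\}}|.
\]
By (F2) and (F3), $\EE F_w\lesssim D$ and $\cE(F_w)\lesssim1+D$. Lemma~\ref{lem:positive} gives $\EE F_w^2\lesssim D+D^2$. By \eqref{eq:ibp}, $\Var\Gamma''\lesssim\nu(D+D^2)$. This suffices because $\nu(D+D^2)=\tau^2+\tau^4/\nu\le\epsilon^2\tau^4$.
\end{proof}

\section{Decay of the Characteristic Function}\label{sec:decay}

We sample $S$ in two stages. First, independently, each point is declared \emph{free} with probability $pq$, is put in $S$ with probability $p-pq/2$, and is excluded otherwise. Call this information $\gamma$. Then each free point joins $S$ with probability $1/2$. Define
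\[
\cR(f)=\EE\big|\EE[f\mid\gamma]\big|.
\]

\begin{lemma}\label{lem:restriction}
If $|f|\le1$ and $F$ has degree at most $d$, then $|\EE[Ff]|\le(4/3)^{d/2}\|F\|_2\,\cR(f)^{1/2}$.
\end{lemma}

\begin{proof}
The variables $\EE[\xi_v\mid\gamma]$ are independent and centered, with variance $\frac34pq$. So if $f_\ell$ is the degree-$\ell$ part of $f$, then $\sum_\ell(3/4)^\ell\|f_\ell\|_2^2=\EE|\EE[f\mid\gamma]|^2\le\cR(f)$. Only the parts with $\ell\le d$ correlate with $F$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Linear phases}

\begin{lemma}\label{lem:linear}
Fix $c>0$ and an integer $r\ge1$. Suppose that at least $cn$ of the real numbers $\theta_v$ are at distance at least $\theta>0$ from $2\pi\ZZ$. For every real polynomial $P$ of degree at most $k$,
\[
\cR\big(e^{i\sum_v\theta_vx_v+iP}\big)\lesssim\Big(\frac{1+\|P\|_{2r}}{\theta\sqrt\nu}\Big)^r.
\]
\end{lemma}

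\begin{proof}
Let $R=1+\|P\|_{2r}$ and $y=\theta\sqrt\nu/R$. We may assume that $y$ is large. Put $h=\lceil y/\theta^2\rceil$, so that $h/\nu\lesssim1/(yR^2)$. Except with probability $e^{-\Omega(\nu)}\lesssim y^{-r}$, at least $c\nu/2$ of the given points are free. Condition on such a $\gamma$.

Now $P$ is a polynomial in uniform signs. Let $V=\Var(P\mid\gamma)$. The influence of a point is the sum of the squared coefficients of the monomials containing it, and the influences sum to at most $kV$. So some set $U$ of $h$ of our free points has total influence $O(\delta^2)$, where $\delta^2=V/(yR^2)$. Write $P=P_0+P_1$, where $P_1$ consists of the monomials meeting $U$. Bonami's inequality bounds each fixed conditional norm of $P_1$ by $O(\delta)$. Expand
\[
e^{iP_1}=\sum_{l<2r}\frac{(iP_1)^l}{l!}+O(P_1^{2r}).
\]

The squared Fourier coefficients of $\exp(i\sum_{v\in U}\theta_vx_v)$ are the law of a random subset of $U$ containing each $v$ independently with probability $\sin^2(\theta_v/2)\ge\theta^2/\pi^2$. This subset has mean size at least $y/\pi^2$. By Chernoff's bound, the Fourier weight on degrees at most $2rk$ is $O(e^{-\Omega(y)})$. Since $P_0$ does not depend on $U$, averaging first over $U$ gives
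\[
\big|\EE[e^{i\sum_v\theta_vx_v+iP}\mid\gamma]\big|\lesssim e^{-\Omega(y)}(1+\delta)^{2r}+\delta^{2r}.
\]
By Jensen's inequality $\EE V^r\le\EE P^{2r}\le R^{2r}$. Hence $\EE\delta^{2r}\le y^{-r}$, and the lemma follows.
\end{proof}

\subsection{Higher-degree phases}

\begin{lemma}\label{lem:cubic}
For every $K>0$, every $|t|\le\pi$, and every real polynomial $P$ of degree at most $2$,
\[
\cR(e^{itX+iP})\lesssim\br{\tau t}^{-K}.
\]
\end{lemma}

\begin{proof}
Put $s=\tau|t|$, which we may assume to be large.

\emph{Step 1: the intervals.} Let $\ell=\lfloor n/(4k^4)\rfloor$ and $M=3k^2\ell$. Consider the disjoint intervals
\[
I_0=[-\ell,\ell],\qquad I_1=M+[-\ell,\ell],\qquad I_j=jM+[-2k\ell,2k\ell]\quad(2\le j\le k-1).
\]
Let $\cH$ be the family of progressions $e=(e_0,\ldots,e_{k-1})$ with $e_0\in I_0$ and $e_1\in I_1$. Then $e_j\in I_j$ for every $j$, and $|\cH|\asymp n^2$. Each point lies in at most $n$ members of $\cH$, and two points lie in at most one.

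Every progression meeting $I_0$, $I_1$, and $I_{k-1}$ belongs to $\cH$. To see this, suppose it meets them in points $u,v,w$ at positions $j_0,j_1,j_2$. Then $(j_2-j_0)(v-u)\equiv(j_1-j_0)(w-u)\pmod n$. As integers, the two sides differ by
\[
\big((j_2-j_0)-(k-1)(j_1-j_0)\big)M+E,\qquad |E|\le(k-1)(2k+3)\ell<M.
\]
This number has absolute value less than $k^2M<n$, so it is zero. Hence $j_2-j_0=(k-1)(j_1-j_0)$, which forces $(j_0,j_1,j_2)=(0,1,k-1)$ after a possible reversal.

\emph{Step 2: decoupling.} Let $\delta=s^{-3/4}$. Form $U_0\subseteq I_0$ and $U_1\subseteq I_1$ by keeping each free point independently with probability $\delta$. Let $U_*$ be the set of free points in $I_{k-1}$. Condition on $\gamma$, on these three sets, and on all $x_v$ outside them. By Jensen's inequality, the extra conditioning can only increase the expected absolute value defining $\cR$.

Apply Cauchy--Schwarz twice, introducing independent copies $x_v'$ of the variables in $U_0$ and then in $U_1$. The phase is replaced by its second difference in these two groups of variables. A monomial that survives and involves $U_*$ must meet all three sets, so it comes from $\cH$. Thus the new phase is $t\sum_{v\in U_*}\alpha_vx_v$ plus terms not involving $U_*$, where
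\[
\alpha_v=\sum_{\substack{e\in\cH:\ e_{k-1}=v\\ e_0\in U_0,\ e_1\in U_1}}(x_{e_0}-x'_{e_0})(x_{e_1}-x'_{e_1})\prod_{j=2}^{k-2}x_{e_j}.
\]
Averaging over $U_*$, we get
\begin{equation}\label{eq:decoupled}
\cR(e^{itX+iP})^4\le\EE\prod_{v\in U_*}|\cos(t\alpha_v/2)|\le\EE\exp\Big(-\frac14\sum_{v\in U_*}(1-\cos t\alpha_v)\Big).
\end{equation}

Call a point \emph{live} if it lies in $U_0\cup U_1$ and $x_v\ne x_v'$, or lies in $I_2\cup\cdots\cup I_{k-2}$ and $x_v=1$, or lies in $U_*$. Points are live independently, with respective probabilities $\rho=\delta pq/2$, $p$, and $pq$. Call $e\in\cH$ live if all its points are, and let $d_v$ count the live progressions ending at $v$. Given the live points, the signs $\varepsilon_u=x_u-x_u'$ at live points of $I_0\cup I_1$ are independent and uniform. Moreover $\alpha_v$ is the sum of $\varepsilon_{e_0}\varepsilon_{e_1}$ over $d_v$ disjoint pairs. Define
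\[
J=\{v\in U_*:t^2(d_v-1)\le1/6\},\qquad m=\sum_{v\in J}d_v.
\]

\emph{Step 3: averaging over the signs.} Let $\Psi(\alpha)=\alpha^2-t^2\alpha^2(\alpha^2-1)$. Every integer $\alpha$ satisfies
\[
1-\cos t\alpha\ge\frac{2t^2}{\pi^2}\Psi(\alpha).
\]
This is standard if $|t\alpha|\le\pi$. Otherwise $|\alpha|\ge2$ and $\Psi(\alpha)\le0$.

Fix the live points and put $F=\sum_{v\in J}\Psi(\alpha_v)$. For $v\in J$ we have
\[
\EE\Psi(\alpha_v)=d_v-3t^2d_v(d_v-1)\ge d_v/2,\qquad \EE\Psi(\alpha_v)^2\lesssim d_v^2\lesssim d_v/t^2.
\]
A nonconstant monomial of $\Psi(\alpha_v)$ is a product of at most four pairs $\varepsilon_{e_0}\varepsilon_{e_1}$, and each pair determines $v$. So a given monomial occurs for at most $16$ points $v$. It follows that $\EE F\ge m/2$ and $\Var F\lesssim m/t^2$. Since $F$ has degree at most $8$, the inequalities of Bonami and Markov give $\PP[F\le m/4]\lesssim\br{t^2m}^{-K}$ for every $K$. Hence \eqref{eq:decoupled} is $O(\EE\br{t^2m}^{-K})$.

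\emph{Step 4: counting live progressions.} Let $T=\sum_vd_v$ and $T_2=\sum_vd_v(d_v-1)$, so that $m\ge T-6t^2T_2$. Put $\lambda=\EE T\asymp n^2\rho^2p^{k-2}q\asymp\delta^2\tau^2$ and $D'=n\rho^2p^{k-3}\asymp\lambda/\nu$. Using $\nu\gtrsim\tau\gtrsim s$, we find
\[
t^2\lambda\asymp s^{1/2},\qquad t^2D'\lesssim s^{-1/2},\qquad 1+\frac{\lambda}{n\rho}\lesssim\lambda s^{-1/4}.
\]
If a given point is live, the expected number of live progressions through it is $O(\lambda/(n\rho))$. For a point of $I_{k-1}$ it is at most $D'$. Forcing $O(1)$ further points to be live adds $O(1)$ to either bound, since two points lie in at most one member of $\cH$.

Janson's inequality therefore gives $\PP[T\le\lambda/2]\le\exp(-\Omega(s^{1/4}))$. Also, viewing $T_2$ as a polynomial in the indicators of live points,
\[
t^2\cE(T_2)\lesssim t^2\lambda D'+t^2\Big(1+\frac{\lambda}{n\rho}\Big)(1+D')\lesssim\lambda s^{-1/4}.
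\]
The first term comes from $B=\emptyset$. For nonempty $B$, we first choose a progression meeting $B$ and then the other one with the same last point. By Lemma~\ref{lem:positive} and Markov's inequality, $\PP[6t^2T_2\ge\lambda/4]\lesssim s^{-K}$ for every $K$. Outside these two events $t^2m\ge t^2\lambda/4\gtrsim s^{1/2}$. As $K$ is arbitrary, Step 3 completes the proof.
\end{proof}

\section{Conversion to a Local Limit Theorem}\label{sec:conversion}

\begin{proposition}\label{prop:stein}
Fix $m$, and let $Z=(Z_1,\ldots,Z_m)$ be a vector of centered real polynomials of degree at most $k$. Let $\cB\subseteq\RR^m$ be a box centered at $0$ with sides of length $\gtrsim1/\epsilon$. Suppose that for all fixed integers $r,K\ge1$ and $l\ge2$,
\begin{enumerate}
\item[(i)] $\|Z_j\|_r\lesssim1$ for each $j$;
\item[(ii)] $\big\|\sum_vpq(|\partial_vZ|+|\partial_v\tilde Z|)^l\big\|_r\lesssim\epsilon^{l-2}$;
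\item[(iii)] $\|\Gamma(Z_j,Z_{j'})-\mathbf 1_{j=j'}\|_2\lesssim\epsilon$ for all $j,j'$;
\item[(iv)] $\cR(e^{i\zeta\cdot Z})\lesssim\br\zeta^{-K}$ for $\zeta\in\cB$.
\end{enumerate}
Then for each multi-index $\alpha$, uniformly in $z\in\RR^m$,
\[
\frac1{(2\pi)^m}\int_\cB\EE\big[Z^\alpha e^{i\zeta\cdot(Z-z)}\big]\,d\zeta=z^\alpha\prod_{j=1}^m\phi(z_j)+O(\epsilon).
\]
\end{proposition}

\begin{proof}
Let $f=e^{i\zeta\cdot Z}$ and $\psi(\zeta)=\EE f$. Below, $\partial^\alpha$ denotes differentiation in $\zeta$, and $K$ is arbitrary. For every polynomial $F$ of bounded degree,
\begin{equation}\label{eq:weighted}
|\partial^\alpha\EE[Ff]|\lesssim\|F\|_2\br\zeta^{-K}\qquad(\zeta\in\cB).
\end{equation}
For $\alpha=0$ this follows from (iv) and Lemma~\ref{lem:restriction}. By (i), all derivatives of $\EE[Ff]$ are $O(\|F\|_2)$. So a difference quotient inside $\cB$, with step a small multiple of $\br\zeta^{-K}$, turns the bound with exponent $2K$ into the bound with exponent $K$ for one more derivative. Induction gives \eqref{eq:weighted}.

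Let $a_v=\partial_vZ$, $s_v=1-2x_v$, and $\varrho(y)=e^{iy}-1-iy+y^2/2$. Then
\[
\partial_vf=s_vf\,(e^{is_v\zeta\cdot a_v}-1)=f\Big(i\zeta\cdot a_v-\frac{s_v}2(\zeta\cdot a_v)^2+s_v\varrho(s_v\zeta\cdot a_v)\Big).
\]
Put $R_j(\zeta)=\partial\psi/\partial\zeta_j+\zeta_j\psi$. Applying \eqref{eq:ibp} to $\partial\psi/\partial\zeta_j=i\EE[Z_jf]$, we obtain
\begin{align*}
R_j(\zeta)={}&-\sum_{j'}\zeta_{j'}\EE\big[(\Gamma(Z_j,Z_{j'})-\mathbf 1_{j=j'})f\big]
-\frac i2\EE\Big[f\sum_vpq\,s_v\,\partial_v\tilde Z_j\,(\zeta\cdot a_v)^2\Big]\\
&+i\,\EE\Big[f\sum_vpq\,s_v\,\partial_v\tilde Z_j\,\varrho(s_v\zeta\cdot a_v)\Big].
\end{align*}
By (ii) and (iii), the first line is a sum of $O(1)$ monomials in $\zeta$ times expressions $\EE[Ff]$, where $F$ has bounded degree and $\|F\|_2\lesssim\epsilon$. For the second line, use
\[
|\partial^\alpha\varrho(\pm\zeta\cdot a)|\lesssim\br\zeta^3|a|^{\max(3,|\alpha|)},
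\]
Cauchy--Schwarz, (i), and (ii) with $l\ge4$. Together these give
\[
|\partial^\alpha R_j(\zeta)|\lesssim\epsilon\br\zeta^{-K}+\epsilon^2\br\zeta^3.
\]
On the other hand, \eqref{eq:weighted} with $F=1$ gives $|\partial^\alpha R_j|\lesssim\br\zeta^{-2K-3}$. Use the former bound when $\epsilon\br\zeta^{K+3}\le1$ and the latter otherwise. This shows that $|\partial^\alpha R_j|\lesssim\epsilon\br\zeta^{-K}$ throughout $\cB$.

Solving the differential equation along rays gives
\[
\psi(\zeta)-e^{-|\zeta|^2/2}=\int_0^1e^{-(1-\lambda^2)|\zeta|^2/2}\sum_j\zeta_jR_j(\lambda\zeta)\,d\lambda.
\]
The Gaussian factor decays rapidly for $\lambda\le1/2$, and $R_j(\lambda\zeta)$ does for $\lambda\ge1/2$. Hence $|\partial^\alpha(\psi-e^{-|\zeta|^2/2})|\lesssim\epsilon\br\zeta^{-K}$ on $\cB$. Multiply by $e^{-i\zeta\cdot z}$ and integrate over $\cB$. The integral of $|\partial^\alpha e^{-|\zeta|^2/2}|$ outside $\cB$ is $O(\epsilon)$, so Fourier inversion for the Gaussian gives the result.
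\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Take $Z=(N/\sqrt{\nu/L},\,Y/\tau)$. Define $\cB$ by $\zeta\cdot Z=\theta\cdot N+tY$ with $(\theta,t)\in[-\pi,\pi]^{L+1}$. Conditions (i)--(iii) follow from Lemmas~\ref{lem:moments} and~\ref{lem:gamma}, binomial moment bounds, and the identity $\Gamma(N_j,N_{j'})=\mathbf 1_{j=j'}\nu/L$.

For (iv), put $s=\tau|t|$ and $u=\sqrt\nu\max_j|\theta_j|$, so that $|\zeta|\asymp s+u$. Since $X-Y$ has degree two, Lemma~\ref{lem:cubic} gives $\cR(e^{i\zeta\cdot Z})\lesssim\br s^{-K}$. Lemma~\ref{lem:linear} with $P=tY$ gives $\cR(e^{i\zeta\cdot Z})\lesssim(\br s/u)^K$. Using the first bound if $u\le\br s^2$ and the second otherwise proves (iv).

Now let $z=(y/\sqrt{\nu/L},\,(x-Q(y))/\tau)$. In the integral of Proposition~\ref{prop:stein}, integration over $\theta$ restricts to the event $N=y$. On that event $Y-(x-Q(y))=X-x$ is an integer, so integration over $t$ restricts to $X=x$. We conclude that
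\[
z^\alpha\Big(\tau(\nu/L)^{L/2}\,\PP[N=y,\,X=x]-\prod_j\phi(z_j)\Big)=O(\epsilon)
\]
for each $\alpha$, which is the theorem.
\end{proof}

\section{Proof of the Sharp Estimate for $\Delta$}\label{sec:main}

We use Theorem~\ref{thm:theta}, which is deduced from Theorem~\ref{thm:joint} in Appendix~\ref{app}. The degenerate ranges of $p$ need only one observation.

\begin{lemma}\label{lem:bounded}
Suppose that $\sigma\le C$ and that the least or greatest possible value $x_0$ of $X$ satisfies $|x_0-\mu|\le C\sigma^2$. Then $\Delta\asymp_C1$.
\end{lemma}

\begin{proof}
Clearly $\Delta\le1+C$. Testing at $x_0$ gives $\Delta\ge\phi(C\sigma)-\sigma$, which suffices when $\sigma$ is small. Otherwise, test at the adjacent value that $X$ cannot take. This gives $\Delta\ge\phi(C\sigma+1/\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\le1-\eta$, and let $C_0$ be a large constant. If $n^2p^kq^3\le C_0$, then \eqref{eq:sizes} gives $\mu\asymp\sigma^2\lesssim1$. Lemma~\ref{lem:bounded} with $x_0=0$ settles this case.

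Otherwise put $\omega=e^{-2\pi^2b^2}$. We must show that $\Delta\asymp\epsilon+\omega$. The Fourier coefficients of $\Theta$ satisfy
\[
|\widehat\Theta(j)|=e^{-2\pi^2j^2b^2}\prod_{l=1}^{L-1}(1+16\pi^2j^2\beta_l^2)^{-1/4}.
\]
Since $b\gtrsim1$ and $\beta_l\lesssim1$, we get $\|\Theta-1\|_\infty\asymp\omega$ and $\|\Theta'\|_\infty\lesssim\omega$. Theorem~\ref{thm:theta} now yields
\begin{equation}\label{eq:upper}
|\sigma\,\PP[X=x]-\phi(z)|\lesssim(\epsilon+\omega)\br z^{-5},
\end{equation}
which proves the upper bound. For the lower bound, let $C_1$ be another large constant.

Suppose that $\omega\ge C_1\epsilon$. Then $b^2\lesssim\log n$, so $G=n^{1-o(1)}$. As $x$ runs through the integers in $[\mu,\mu+\sigma]$, the argument of $\Theta$ in Theorem~\ref{thm:theta} moves in steps of size $O(1/G)$. It travels a distance at least $\sqrt\nu-O(1)$. So $|\Theta-1|\gtrsim\omega$ at one of these points, and $\Delta\ge c\omega-O(\epsilon)\gtrsim\omega$.

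Suppose that $\omega<C_1\epsilon$. Then $p\le1/3$ for large $n$. As $\EE\xi_v^3=pq(q-p)>0$, every term in the expansion of $\EE(X-\mu)^3$ in the $\xi_A$ is nonnegative. The diagonal terms with $|A|=1$ and $|A|=k$ give
\[
\EE(X-\mu)^3\gtrsim\nu G^3+\tau^2\gtrsim\epsilon\sigma^3.
\]
For the last step, note that $\tau^2\asymp\nu G$. If $G\ge1$ then $\sigma\asymp G\sqrt\nu$ and $\epsilon\asymp\nu^{-1/2}$, while if $G\le1$ then $\sigma\asymp\tau\asymp1/\epsilon$. By Poisson summation, $\sigma^{-1}\sum_xz^3\phi(z)=O(\sigma^{-2})=O(\epsilon/\tau)$, which is negligible when $C_0$ is large. Hence \eqref{eq:upper} gives, for every $R\ge1$,
\[
\epsilon\lesssim\frac1\sigma\sum_x|z|^3\,|\sigma\,\PP[X=x]-\phi(z)|\lesssim R^4\Delta+\frac\epsilon R.
\]
Taking $R$ to be a large constant gives $\Delta\gtrsim\epsilon$.

It remains to treat $p\ge1/2$. Here $\sigma\asymp n\sqrt{nq}$ and $\Var(X-X_1)\lesssim n^2q^2$. By Chebyshev's inequality, with probability at least $1/2$ we have both $\big||S|-np\big|\le2\sqrt\nu$ and $|X-\mu-X_1|\lesssim nq$. These conditions confine $X$ to $O((1+\sqrt{nq})(1+nq))$ integers, so
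\[
\Delta\ge c\min\{1/q,\sigma\}-1.
\]
Thus $\Delta\ge1$ unless $q\gtrsim1$ or $\sigma\lesssim1$. In the first case the estimate already proved applies, with $b\asymp1$. In the second, the greatest value of $X$ exceeds $\mu$ by $O(n^2q)=O(\sigma^2)$, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\section{Progressions in an Interval}\label{sec:interval}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Expand $X$ as in Section~\ref{sec:expansion}. This time set $Y=X_3+\cdots+X_k$ and $G=np^{k-1}$, and define $\tau$, $D$, and $\epsilon$ from $Y$ as before. Every point has degree $\asymp n$, and two points lie in $O(1)$ progressions. So $\tau^2\asymp n^2p^k$, $\sigma^2\asymp G^2\nu+\tau^2$, and $G\lesssim\tau$. Properties (F1)--(F3) hold, and hence so do Lemmas~\ref{lem:moments} and~\ref{lem:gamma}. Lemma~\ref{lem:cubic} holds with the same proof, after its intervals are translated by $\ell+1$.

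It suffices to verify the hypotheses of Proposition~\ref{prop:stein} for $Z=(X-\mu)/\sigma$ and $\cB=[-\pi\sigma,\pi\sigma]$. We have $\partial_vX_1\asymp G$. The Burkholder--Rosenthal inequality gives $\|\partial_vX_2\|_r\lesssim G/\sqrt\nu$, also for any subsum of $\partial_vX_2$, and then $\|X_2\|_r\lesssim G$. With Lemma~\ref{lem:moments} this proves (i) and (ii).

For (iii), recall that $\EE\Gamma(Z,Z)=1$, and expand $\Gamma(X-\mu,X)$ bilinearly in $X_1,X_2,Y$. The term $\Gamma(X_1,X_1)$ is constant. By Cauchy--Schwarz, each term involving $X_2$ has $L^2$ norm $O(G\sigma)=O(\epsilon\sigma^2)$. Lemma~\ref{lem:gamma} handles the rest.

For (iv), let $0<|t|\le\pi$, $s=\tau|t|$, and $t'=|t|p^{k-1}$. If $t'$ exceeds a small constant, then $s\gtrsim n$ and Lemma~\ref{lem:cubic} suffices. Assume therefore that $t'$ is small. For $1\le v\le n/k$, counting by the position of $v$ gives
\[
\deg(v)=\Big\lfloor\frac{n-v}{k-1}\Big\rfloor+\sum_{j=1}^{k-1}\Big\lfloor\frac{v-1}j\Big\rfloor=\frac n{k-1}+v\sum_{j=1}^{k-2}\frac1j+O(1).
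\]
Let $h=\lfloor\min\{n/(2k),1/(kt')\}\rfloor$, which is large. For $v\le n/(2k)$, the number $t'(\deg(v+h)-\deg(v))$ lies in $[t'h/2,2]$. So for $\Omega(n)$ points $v$, the distance from $t'\deg(v)$ to $2\pi\ZZ$ is at least $t'h/4\asymp\min\{1,G|t|\}$.

Put $u=\sqrt\nu\min\{1,G|t|\}$. Lemma~\ref{lem:linear} with $P=t(X_2+Y)$, together with Lemma~\ref{lem:cubic}, gives
\[
\cR(e^{itX})\lesssim\min\{(\br s/u)^K,\br s^{-K}\}\lesssim\br{s+u}^{-K/2}.
\]
Since $G|t|\lesssim s$, we have $\sigma|t|\lesssim\br s\br u$. This proves (iv).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} decides the local central limit theorem in $\ZZ/n\ZZ$ for every $n$ and $p$. Some finer points remain. When $p\to1$ we give only a lower bound for $\Delta$, and we do not describe the law of $X$ when $n^2q^3$ stays bounded. We also do not claim that the error $O(\epsilon)$ is optimal for sets of fixed size. In an interval, the range $p\to1$ should depend on the arithmetic of the degree sequence.

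\begin{question}
For which sequences $p\to1$ does the number of $k$-term progressions in a $p$-random subset of $\{1,\ldots,n\}$ obey a local central limit theorem?
\end{question}

\appendix
\section{Proof of Theorem~\ref{thm:theta}}\label{app}

We sum Theorem~\ref{thm:joint} over $y$. Since $p\le1-\eta$, we have $b\gtrsim1$, that is, $G\lesssim\tau$. Fix $x$, and for $y\in\RR^L$ put
\[
\Lambda=1+\frac{|y|}{\sqrt\nu}+\frac{|x-\mu-G\hat y_0|}{\tau}.
\]

\emph{Summing the errors.} We have $\br z\lesssim\Lambda$. For each fixed $K$, summing over $y\in(\ZZ-np/L)^L$ gives
\begin{equation}\label{eq:sum}
\sum_y\tau^{-1}\nu^{-L/2}\Lambda^{-K-2L-2}\lesssim\sigma^{-1}\br z^{-K}.
\end{equation}
Indeed, the sum over one coordinate contributes $O(\min\{b,\sqrt\nu\})=O(\tau\sqrt\nu/\sigma)$, and each other coordinate contributes $O(\sqrt\nu)$.

Next, $|Q(y)-\mu-G\hat y_0|\lesssim\tau(1+|y|^2/\nu)$, so
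\begin{equation}\label{eq:Lambda}
\Lambda\lesssim1+|y|^2/\nu+(x-Q(y))^2/\tau^2.
\end{equation}
By \eqref{eq:sum}, the errors in Theorem~\ref{thm:joint} sum to $O(\epsilon\sigma^{-1}\br z^{-K})$. We call an error of this size negligible. The main terms sum to $O(\sigma^{-1}\br z^{-K})$ for every $K$, and $\Theta\lesssim1$. This proves the theorem when $|z|>\nu^{1/20}$, so assume from now on that $|z|\le\nu^{1/20}$.

\emph{Simplifying $Q$.} Define
\[
Q_x(y)=\mu+G\Big(\hat y_0+\beta_0(z^2-1)+\sum_{l=1}^{L-1}\beta_l\big(|\hat y_l|^2/\nu-1\big)\Big).
\]
We have $p^{k-2}\nu\kappa_l/2=(1+O(1/n))G\beta_l$. Also $0\le\sigma-G\sqrt\nu\lesssim\tau$, which gives $|\hat y_0/\sqrt\nu-z|\lesssim\Lambda\tau/\sigma$. As $G/\sigma\le\nu^{-1/2}$, it follows that
\[
|Q(y)-Q_x(y)|\lesssim\tau\nu^{-1/2}\Lambda^2.
\]
The bound \eqref{eq:Lambda} remains true with $Q(y)$ replaced by any number $Q'$ between $Q(y)$ and $Q_x(y)$. For $\Lambda\le\nu^{1/5}$ this follows from the last display. For larger $\Lambda$ we have $z^2\le\Lambda^{1/2}$, and so $|Q'-\mu-G\hat y_0|\lesssim\tau(|y|^2/\nu+\Lambda^{1/2})$, which again suffices. Thus the Gaussian factors are $O(e^{-c\Lambda})$ at all intermediate values. By the mean value theorem and \eqref{eq:sum}, replacing $Q$ by $Q_x$ has a negligible effect.

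\emph{Summing with $|S|$ fixed.} Along a hyperplane $\hat y_0=m-np$, the gradient of $Q_x$ is $O(\tau\Lambda/\sqrt\nu)$. So the gradient of $\phi_\tau(x-Q_x(y))\prod_j\phi_{\sqrt{\nu/L}}(y_j)$ along the hyperplane is $O(\tau^{-1}\nu^{-(L+1)/2}e^{-c\Lambda})$. We may therefore replace the sum over each hyperplane by an integral, with negligible total error.

Under the product Gaussian measure, $\hat y_0$ has variance $\nu$ and is independent of $(\hat y_l)_{l\ge1}$. Since $\beta_l=\beta_{L-l}$, the sum $\sum_{l\ge1}\beta_l|\hat y_l|^2/\nu$ has the law of $\sum_{l\ge1}\beta_lg_l^2$. Put
\[
H=\beta_0(z^2-1)+\sum_{l=1}^{L-1}\beta_l(g_l^2-1),\qquad w=x-\mu-GH.
\]
Up to a negligible error, $\PP[X=x]$ equals
\begin{equation}\label{eq:product}
\EE\sum_{m\in\ZZ}\phi_{\sqrt\nu}(m-np)\,\phi_\tau\big(w-G(m-np)\big)
=\EE\Big[\phi_{\sigma_*}(w)\,\vartheta_\varsigma\Big(np+\Big(1-\frac{\varsigma^2}\nu\Big)\frac wG\Big)\Big].
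\end{equation}
Here we have completed the square, with $\sigma_*^2=G^2\nu+\tau^2$, $\varsigma^{-2}=b^{-2}+\nu^{-1}$, and
\[
\vartheta_s(u)=\sum_{m\in\ZZ}\phi_s(m-u)=\sum_{j\in\ZZ}e^{-2\pi^2j^2s^2}e^{2\pi iju}.
\]

\emph{Simplifying the parameters.} Since $\varsigma\gtrsim1$, the integrand in \eqref{eq:product} is $O(1/\sigma)$. The event $|H|>\nu^{1/5}$ has probability $O(e^{-c\nu^{1/5}})$, so we may discard it. Off this event, \eqref{eq:sizes} gives
\[
\sigma\phi_{\sigma_*}(w)=\phi(z)\big(1+O(\br H\br z^2\nu^{-1/2})\big).
\]
We claim that the theta factor in \eqref{eq:product} equals $\vartheta_b(np+w/G)+O(\br z\nu^{-1/2})$. If $b\ge\nu^{1/4}$, both theta functions are $1+O(e^{-c\sqrt\nu})$. If $b<\nu^{1/4}$, then $\sigma\asymp G\sqrt\nu$, so their arguments differ by $O(b^2\br z/\sqrt\nu)$, while $0\le b^2-\varsigma^2\le b^4/\nu$. For $s^2\ge b^2/2$, the derivatives of $\vartheta_s(u)$ in $u$ and in $s^2$ are $O(e^{-b^2})$. This proves the claim.

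Finally, $\EE\br H\lesssim\br z^2$, and by the definition of $\Theta$,
\[
\EE\,\vartheta_b(np+w/G)=\Theta\Big(np+\frac{x-\mu}G-\beta_0(z^2-1)\Big).
\]
Substituting these estimates into \eqref{eq:product} proves the theorem. \qed

\end{document}
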